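\documentclass[a4paper,oneside,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}

\title{A short proof of the refined lattice point recursion for Klein surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short combinatorial proof of the recursion of Chidambaram, Garcia-Failde, Giacchetto and Osuga for lattice points in the moduli space of metric M\"obius graphs, weighted by a measure of non-orientability. The weight is defined by averaging over roots. By exchanging the order in which two edges are deleted, we show that one fixed root gives the same total. Deleting the edge at that root then yields both the recursion and its initial conditions. Topological recursion is not used.
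\end{abstract}

\maketitle

\section{Introduction}

\subsection{M\"obius graphs and the refined lattice point count}
A \emph{M\"obius graph} is a ribbon graph whose ribbons may be twisted. Its boundary components are its \emph{faces}. A connected M\"obius graph with $n$ faces has \emph{type} $(g,n)$, where the genus $g\in\frac12\Z_{\ge0}$ is given by $|E|-|V|=2g-2+n$. The type is \emph{stable} if $2g-2+n>0$.

Chidambaram, Garcia-Failde, Giacchetto and Osuga \cite{CGGO} attach to a M\"obius graph $G$ with edge lengths $\ell$ a polynomial $\rho_G(\ell)$ in a variable $b$, its \emph{measure of non-orientability} (MON). We recall the definition in Section~\ref{sec:defs}. For stable $(g,n)$ and $L\in\Z_{>0}^n$, their \emph{refined lattice point count} is
\begin{equation}\label{eq:N}
	N_{g,n}(L)\coloneqq\sum_{G}\frac{1}{|\Aut(G)|}\sum_{\ell}\rho_G(\ell).
\end{equation}
Here $G$ runs over the connected M\"obius graphs of type $(g,n)$ with labelled faces and all valencies at least three, and $\ell$ runs over the positive integer edge lengths that give the faces the perimeters $L_1,\dots,L_n$. These are the lattice points of the combinatorial moduli space of Riemann and Klein surfaces. The count is symmetric in the $L_i$, and at $b=0$ it is half of Norbury's count \cite{Nor10}.

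\subsection{Lattice point recursion}
Put $I=\{2,\dots,n\}$ and $[x]_+=\max(x,0)$, and define
\begin{equation}
\begin{gathered}
	\mc{R}(L_1,L_m,p)=\frac{[L_1+L_m-p]_+-[L_m-L_1-p]_++[L_1-L_m-p]_+}{2L_1},\\
	\mc{E}(L_1,p)=\frac{[L_1-p]_+}{2L_1},
	\qquad
	\mc{D}(L_1,p,q)=\frac{[L_1-p-q]_+}{L_1}.
\end{gathered}
\end{equation}
Counts of negative genus are zero. The purpose of this paper is to give a simpler proof of the central result of \cite{CGGO}, stated there in Section~1.2.

\begin{introthm}[Refined lattice point recursion]\label{thm:main}
The count $N_{g,n}(L)$ is zero when $\sum_iL_i$ is odd. Suppose that $\sum_iL_i$ is even. If $2g-2+n>1$, then
\begin{equation}\label{eq:main}
\begin{split}
	N_{g,n}(L)
	&=\sum_{m\in I}\sum_{p>0}p\,\mc{R}(L_1,L_m,p)\,N_{g,n-1}(p,L_{I\setminus\{m\}})
	+b\sum_{p>0}p(L_1-1)\,\mc{E}(L_1,p)\,N_{g-\frac12,n}(p,L_I)\\
	&\quad+\sum_{p,q>0}pq\,\mc{D}(L_1,p,q)\Biggl(\frac{1+b}{2}N_{g-1,n+1}(p,q,L_I)
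	+\sum^{\textup{stable}}_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=I}}
	N_{g_1,1+|I_1|}(p,L_{I_1})\,N_{g_2,1+|I_2|}(q,L_{I_2})\Biggr).
\end{split}
\end{equation}
If $2g-2+n=1$, then
\begin{equation}\label{eq:base}
	N_{0,3}=\frac12,\qquad
	N_{\frac12,2}=b\,\frac{\max(L_1,L_2)-1}{4},\qquad
	N_{1,1}=\frac{(1+b)(L_1^2-4)+b^2(5L_1^2-12L_1+4)}{96}.
\end{equation}
These formulas determine all the $N_{g,n}$.
\end{introthm}

The parity hypothesis is implicit in the original statement and explicit in its proof \cite[Section~5.2]{CGGO}. It is needed: for $(g,n)=(0,4)$ and $L=(2,1,1,1)$, the right-hand side of \eqref{eq:main} is $\frac34$. In \cite{CGGO}, the recursion is the starting point for the results on volumes, quasipolynomiality and Euler characteristics. We do not revisit those deductions.

\subsection{Strategy and earlier work}
The MON averages over roots in all the faces, whereas \eqref{eq:main} singles out the first face. For this reason, the proof in \cite{CGGO} first derives a different, symmetric recursion, by counting the ways to attach edges and lollipops to smaller graphs. It then identifies \eqref{eq:main} with refined topological recursion on the Weber curve, invokes the symmetry theorem of Kidwai and Osuga \cite{KO23}, and concludes by uniqueness. The initial conditions are computed graph by graph.

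We instead write $N_{g,n}$ as a sum over gluings of labelled polygons, and show that in this sum the root may be fixed once and for all (Proposition~\ref{prop:root}). The reason is that two edge deletions commute on average, and only one configuration of the two edges requires a computation (Lemma~\ref{lem:swap}). Deleting the edge at a fixed root in the first face then gives a single formula containing both \eqref{eq:main} and \eqref{eq:base}. The argument takes only definitions from \cite{CGGO}, and its tools are orbit counting and inclusion--exclusion.

Several of the ideas have precedents. Root deletion is due to Tutte \cite{Tut63}. Its $b$-weighted form, with the pairing of the weights $1$ and $b$, is due to La~Croix \cite{LaC09} and was developed by Chapuy and Do\l\k{e}ga \cite{CD22}. Polygon gluings with a random order of deletion appear in \cite{DFS13}. When leaves are allowed, independence of the root is known for the weights of those first two works: it follows from the Gaussian $\beta$-ensemble \cite{LaC09}, or from the commutation relations of the Virasoro operators \cite{BCD23,BN}. Lemma~\ref{lem:swap} is a combinatorial counterpart of these relations, and Proposition~\ref{prop:root} carries the conclusion over to graphs without leaves. Pruning is standard, see for instance \cite{DN}. In the orientable case, where there is no weight to control, decompositions starting from the first face are given in \cite{ABCGLW,BGM}.

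\section{Polygon gluings and the measure of non-orientability}
\label{sec:defs}

This section recalls the MON and expresses the count in terms of gluings. From now on, graphs may be disconnected and may have vertices of any valency. A \emph{leaf} is a vertex of valency one, and its edge is called \emph{pendant}.

\subsection{The measure of non-orientability}
We follow \cite[Section~2.4]{CGGO}. Every edge has two \emph{sides}, and a \emph{root} is an oriented side. We write $e_r$ for the edge carrying the root $r$. Automorphisms are regarded as permutations of the roots, so reflections are counted.

A root of a connected graph orients all the faces by the following \emph{search}. List the sides of the root face, starting at the root and following its direction. Take the first listed side whose opposite side lies on an unvisited face. Give that opposite side the reverse direction, append the sides of its face to the list starting from it, and repeat.

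The \emph{weight} $w(G,r)$ depends on what happens to the component of $r$ when $e_r$ is deleted.
\begin{enumerate}[label=(\roman*)]
\item If it becomes disconnected, or loses a face, then $w=1$.
\item If it stays connected and keeps its number of faces, then $w=b$.
\item If it stays connected and gains a face, let $h'$ and $h''$ be the sides just after and just before $r$, directed like $r$. Run the search in $G-e_r$ from $h'$. Then $w=1$ if the search gives $h''$ its old direction, and $w=b$ otherwise.
\end{enumerate}
Absorbing the metric into $G$, we write $\rho(G)$ for the MON and $|G|$ for the total edge length. The MON is $1$ on a single vertex, is multiplicative over components, and on connected graphs satisfies
\begin{equation}\label{eq:rho}
	\rho(G)=\sum_r\frac{\ell_{e_r}}{4|G|}\,\rho(G,r),
	\qquad
	\rho(G,r)\coloneqq w(G,r)\,\rho(G-e_r).
\end{equation}
The same formula then holds for every graph with an edge, since the roots in a component $G_0$ contribute $\rho(G)|G_0|/|G|$.

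The next lemma is essentially stated in \cite{CGGO}. We include a proof.

\begin{lemma}\label{lem:pendant}
The MON is unchanged by removing a leaf with its edge $e$, and by subdividing an edge. In the first case, $\rho(G,r)$ is unchanged for $e_r\ne e$, and $\rho(G,r)=\rho(G)$ for $e_r=e$.
\end{lemma}

\begin{proof}
Both sides of a pendant edge lie on one face, so the search never enters a new face through it. The search also treats the pieces of a subdivided edge as it treats the whole edge. Hence removing $e$ preserves the weights of the remaining roots, and after a subdivision each root has the weight of the root it comes from.

We now use \eqref{eq:rho} and induction on the number of edges. Let $e$ be pendant. Its four roots have $\rho(G,r)=\rho(G-e)$. The other roots have $\rho(G,r)=\rho(G-e,r)$ by induction, and these values average to $\rho(G-e)$. So $\rho(G)=\rho(G-e)$, and the assertions on $\rho(G,r)$ follow.

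Next, subdivide an edge $f$ into $f'$ and $f''$. The terms of \eqref{eq:rho} for the other edges are unchanged by induction. Deleting $f'$ or $f''$ leaves $G-f$ with an extra pendant edge, so the terms for $f'$ and $f''$ add up to those for $f$.
\end{proof}

\subsection{Gluings}
Let $P$ be a finite system of polygons, with all oriented sides labelled. A \emph{gluing} of $P$ pairs up the sides and identifies each pair in one of the two possible ways. The result is a M\"obius graph with unit edges whose faces are the polygons of $P$. We allow polygons with no sides, which stand for isolated vertices. A leaf of a gluing is a corner of $P$ whose two sides are folded onto each other.

For $n$ polygons of perimeters $L_1,\dots,L_n>0$, let $W_{g,n}(L)$ be the sum of $\rho(G)$ over the connected leafless gluings of genus $g$. For stable $(g,n)$ we have
\begin{equation}\label{eq:W}
	N_{g,n}(L)=\frac{W_{g,n}(L)}{\prod_{i=1}^n2L_i}.
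\end{equation}
Indeed, cutting edges into unit pieces identifies the metric graphs in \eqref{eq:N} with the connected leafless graphs with unit edges. It preserves automorphisms and, by Lemma~\ref{lem:pendant}, the MON. The product of the dihedral groups of the polygons has order $\prod_i2L_i$ and acts on the gluings. Its orbits are the isomorphism classes of face-labelled graphs, and its stabilisers are their automorphism groups. So \eqref{eq:W} follows from the orbit--stabiliser theorem.

We use \eqref{eq:W} to define $N_{g,n}$ for unstable types. A connected leafless graph with $0<|E|\le|V|$ is a cycle. An untwisted cycle arises in $2p$ ways from two $p$-gons, and a twisted cycle arises in one way from a polygon of even perimeter. Their MONs are those of the corresponding loops, namely $1$ and $b$. Therefore
\begin{equation}\label{eq:unstable}
	N_{0,1}=0,\qquad
	p\,N_{0,2}(p,q)=\tfrac12\,\mathbf{1}_{p=q},\qquad
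	p\,N_{\frac12,1}(p)=\tfrac b2\,\mathbf{1}_{p\text{ even}}.
\end{equation}

\subsection{Deleting the root edge}
\label{ssec:delete}
We write polygons as cyclic words in their sides. For a word $A$, let $|A|$ be its length and $\bar A$ its reversal. Fix a root $r$ on a side $s$, and read its polygon in the direction of $r$. Fix also a pair $e=\{s,t\}$ and an identification of its two sides. For all gluings $G$ containing this identification, the faces of $G-e$ form the same system $P'$. The map $G\mapsto G-e$ is a bijection onto the gluings of $P'$, and it preserves the set of vertices. The step from $P$ to $P'$ has one of three types:
\[
\begin{array}{lll}
	\mc{R}: & (sA)(tB)\longrightarrow(AB)\ \text{ or }\ (A\bar B), & \text{one for each identification;}\\[2pt]
	\mc{E}: & (sAtB)\longrightarrow(A\bar B), & \text{if $s$ is identified with $t$;}\\[2pt]
	\mc{D}: & (sAtB)\longrightarrow(A)(B), & \text{if $s$ is identified with $\bar t$.}
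\end{array}
\]
We \emph{mark} the corners of $P'$ at which $e$ was attached. In types $\mc{R}$ and $\mc{E}$, these are the two junctions of $A$ and $B$. They lie on one face, so no component is disconnected, and the weight is $1$ and $b$ respectively. In type $\mc{D}$, each of $(A)$ and $(B)$ has one mark, and the weight is $1$ if they lie in different components of $G-e$. In the remaining case, the weight averages to
\[
	\kappa\coloneqq\frac{1+b}{2}
\]
in the following sense.

\begin{lemma}\label{lem:reflect}
In type $\mc{D}$, consider the gluings of $P'$ in which $(A)$ and $(B)$ lie in the same component. Reflecting $(B)$ in its marked corner is an involution on these gluings. It preserves the isomorphism class of the marked graph $G-e$, and it exchanges the values $1$ and $b$ of $w(G,r)$.
\end{lemma}

\begin{proof}
Here $h'$ is the first side of $A$ and $h''$ is the last side of $B$. Thus $w=1$ exactly when the search from $h'$ orients the face $(B)$ in the direction in which $B$ is written. The reflection keeps the marked graph $G-e$ and its root $h'$, and reverses the direction in which $B$ is written along that face.
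\end{proof}

\section{Independence of the root}

The aim of this section is to replace $\rho(G)$ by $\rho(G,r)$ in the sum defining $W_{g,n}$. We first treat all gluings together, and then restrict to the connected leafless ones.

\subsection{Arbitrary gluings}
Let $v(G)$ and $c(G)$ be the numbers of vertices and components of $G$, and let $u$ be a variable. Summing over all gluings of $P$, set
\[
	Z(P)\coloneqq\sum_Gu^{v(G)}\kappa^{-c(G)}\rho(G),
	\qquad
	Z_r(P)\coloneqq\sum_Gu^{v(G)}\kappa^{-c(G)}\rho(G,r).
\]
Note that $Z(P)$ depends only on the perimeters of the polygons. For a pair of sides $e$, let $T_eP$ be the formal sum of the two systems $P'$ given by the two identifications, with coefficient $1$ in type $\mc{R}$, $b$ in type $\mc{E}$ and $\kappa$ in type $\mc{D}$. Extend $Z$ and $T_e$ linearly. For a root $r$ on the side $s$, we have
\begin{equation}\label{eq:tutte}
	Z_r(P)=\sum_{e\ni s}Z(T_eP).
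\end{equation}
This is immediate from Section~\ref{ssec:delete} for the terms of types $\mc{R}$ and $\mc{E}$. In type $\mc{D}$, the factor $\kappa$ comes from $c(G)=c(G-e)-1$ when $(A)$ and $(B)$ lie in different components, and from Lemma~\ref{lem:reflect} when they do not.

\begin{lemma}[Exchanging two edges]\label{lem:swap}
If $e=\{s,t\}$ and $f=\{s',t'\}$ are disjoint pairs of sides, then $Z(T_fT_eP)=Z(T_eT_fP)$.
\end{lemma}

\begin{proof}
For each of the four choices of identifications, both orders lead to the same system, namely the faces of $G-e-f$. Only the coefficients may differ. A step has coefficient $1$, $b$ or $\kappa$ according as it changes the number of polygons by $-1$, $0$ or $1$.

Suppose first that $e$ or $f$ joins two different polygons. A step of type $\mc{E}$ does not change which sides share a polygon, so in neither order are both steps of type $\mc{E}$. The product of the coefficients is then determined by the total change in the number of polygons: it is $1,b,\kappa,b\kappa,\kappa^2$ for a change of $-2,-1,0,1,2$. Hence it is the same in both orders.

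Suppose next that each pair lies within a polygon, and that the pairs are not interlaced. Then either step keeps the two sides of the other pair on a common polygon and preserves their relative direction. So each step has the same type in both orders.

Finally, suppose that the pairs are interlaced on a polygon $(sA_1s'A_2tA_3t'A_4)$. Omitting the other polygons from the notation,
\[
	T_eP=\kappa\,(A_1s'A_2)(A_3t'A_4)+b\,(A_1s'A_2\bar A_4\bar t'\bar A_3).
\]
Now apply $T_f$. The first term gives two steps of type $\mc{R}$. The second gives one step of type $\mc{E}$, and one of type $\mc{D}$ with result $(A_2\bar A_4)(\bar A_3A_1)$. Recording only perimeters, with $a_i=|A_i|$, we obtain
\[
	Z(T_fT_eP)=(2\kappa+b^2)\,Z(a_1+a_2+a_3+a_4)+b\kappa\,Z(a_1+a_3,\,a_2+a_4).
\]
Exchanging $e$ and $f$ shifts $(a_1,a_2,a_3,a_4)$ cyclically, which leaves this expression unchanged.
\end{proof}

\begin{lemma}\label{lem:all}
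For every root $r$ of $P$, we have $Z_r(P)=Z(P)$.
\end{lemma}

\begin{proof}
By \eqref{eq:rho}, $Z(P)$ is the average of the $Z_r(P)$. By \eqref{eq:tutte}, $Z_r(P)$ depends only on the side $s$ carrying $r$. It therefore suffices to compare two distinct sides $s$ and $s'$, and we use induction on the number of sides. In each term of \eqref{eq:tutte} with $s'\notin e$, the induction hypothesis lets us expand $Z(T_eP)$ by \eqref{eq:tutte} at the side $s'$. This gives
\[
	Z_r(P)=Z(T_{\{s,s'\}}P)+\sum_{\substack{e\ni s,\ f\ni s'\\ e\cap f=\varnothing}}Z(T_fT_eP),
\]
which is symmetric in $s$ and $s'$ by Lemma~\ref{lem:swap}.
\end{proof}

\subsection{Connected gluings without leaves}

\begin{proposition}[Independence of the root]\label{prop:root}
Let $(g,n)$ be stable, let $P$ have perimeters $L$, and fix a root $r$ of $P$. Then $W_{g,n}(L)$ is the sum of $\rho(G,r)$ over the connected leafless gluings of genus $g$.
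\end{proposition}

\begin{proof}
Put $\Delta(G)=\rho(G,r)-\rho(G)$. Sorting all gluings by the set $Q$ of polygons in the component of $r$, Lemma~\ref{lem:all} gives
\[
	0=\kappa\bigl(Z_r(P)-Z(P)\bigr)=\sum_{Q}Z(P\setminus Q)
	\sum_{\substack{G\text{ connected}\\ \text{gluing of }Q}}u^{v(G)}\Delta(G).
\]
Since $Z(\varnothing)=1$, induction on the number of polygons shows that every inner sum vanishes. For connected gluings of a given system, $v(G)$ determines the genus. Thus, for any system containing $r$, the sum of $\Delta$ over the connected gluings of genus $g$ is zero.

It remains to exclude leaves. By inclusion--exclusion, it suffices to show that $\Delta$ sums to zero over the connected genus $g$ gluings in which all corners of a given set $S$ are leaves. We may assume that such gluings exist. They are not trees, so the corners in $S$ are the tips of distinct pendant edges, whose sides are determined by $S$. If $r$ lies on one of these edges, every term is zero by Lemma~\ref{lem:pendant}. Otherwise, removing these edges and their leaves is a bijection onto all connected genus $g$ gluings of a smaller system containing $r$. It preserves $\Delta$ by Lemma~\ref{lem:pendant}, so the sum vanishes by the previous paragraph.
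\end{proof}

\section{The lattice point recursion}

We now place the root on the first polygon and delete its edge. This can create leaves at the marked corners, and the kernels of the recursion come from counting the ways to remove them.

\subsection{Pruning}
Let $H$ be a connected gluing that is not a tree. Removing leaves until none is left produces its \emph{core}, which has the same type and, by Lemma~\ref{lem:pendant}, the same MON. The removed edges pair up some sides within each polygon, and we call this partial gluing the \emph{folding} of that polygon. Thus $H$ amounts to a folding of each polygon, together with a connected leafless gluing of the remaining sides. A folding is \emph{admissible} if all its leaves are marked corners. In particular, an unmarked polygon has only the empty admissible folding.

\begin{lemma}\label{lem:fold}
Let $p>0$ and $d\ge0$. The number of admissible foldings that reduce a polygon of perimeter $p+2d$ to $p$ sides is $1$ if the polygon has one mark. It is $1+\min(|A|,|B|,d)$ if the polygon has two marks that cut it into arcs $A$ and $B$, possibly empty.
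\end{lemma}

\begin{proof}
When a marked leaf is removed, move its mark to the corner where its edge was attached. Only this corner can become a new leaf. So the admissible foldings are exactly those obtained by folding $d$ times, each time at a mark. With one mark there is no choice.

With two marks, say $|A|\le|B|$. Each fold takes one side from each arc, at one of the two marks, until $A$ is used up. From then on the marks coincide and there is no choice. The result is therefore determined by the number $i\in\{0,\dots,\min(|A|,d)\}$ of sides of $A$ folded at the first mark. Different values of $i$ give different foldings. For $d<|A|$, they remove different sides of $A$. For $d\ge|A|$, we have $|B|>|A|$ because $p>0$, so a side of $A$ receives different partners from the two marks.
\end{proof}

\subsection{A recursion with unstable terms}
Set $\mu(x,y,p)\coloneqq\min\bigl(x,y,\frac12[x+y-p]_+\bigr)$.

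\begin{proposition}\label{prop:rec}
If $2g-2+n>0$ and $\sum_iL_i$ is even, then
\begin{equation}\label{eq:rec}
\begin{split}
	L_1N_{g,n}(L)
	&=\sum_{m\in I}\sum_{p>0}p\,\mu(L_1,L_m,p)\,N_{g,n-1}(p,L_{I\setminus\{m\}})
	+b\sum_{p>0}p\,\frac{[L_1^2-p^2]_+}{4}\,N_{g-\frac12,n}(p,L_I)\\
	&\quad+\sum_{p,q>0}pq\,[L_1-p-q]_+\Biggl(\kappa\,N_{g-1,n+1}(p,q,L_I)
	+\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=I}}
	N_{g_1,1+|I_1|}(p,L_{I_1})\,N_{g_2,1+|I_2|}(q,L_{I_2})\Biggr),
\end{split}
\end{equation}
where unstable types are included, with the values \eqref{eq:unstable}.
\end{proposition}

\begin{proof}
Fix a root $r$ on the first polygon. By Proposition~\ref{prop:root}, $W_{g,n}(L)$ is the sum of $w(G,r)\rho(G-e_r)$ over the connected leafless gluings of genus $g$. Such a connected gluing $G$ is leafless exactly when two conditions hold: all leaves of $G-e_r$ are marked, and $e_r$ is not pendant. The second condition only excludes the steps of type $\mc{D}$ with $A$ or $B$ empty.

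No component of $G-e_r$ is a tree. Indeed, if $G-e_r$ is connected, then $|E|-|V|=2g-3+n\ge0$ for it. If not, each component has an edge and at most one leaf. We may therefore sum over cores, counting foldings with Lemma~\ref{lem:fold}. Let $p$, or $p$ and $q$, be the perimeters of the new faces in the core. The total perimeter of a core is even, so all the halves below are integers whenever a core exists.

\smallskip\noindent\fbox{Type $\mc{R}$}
The root side can be identified with a side of the $m$-th polygon in $2L_m$ ways, each of weight $1$. We have $|A|=L_1-1$, $|B|=L_m-1$ and $d=\frac12(L_1+L_m-p)-1$, so there are $\mu(L_1,L_m,p)$ foldings. The contribution is
\[
	2L_m\,\mu(L_1,L_m,p)\,W_{g,n-1}(p,L_{I\setminus\{m\}}).
\]

\smallskip\noindent\fbox{Type $\mc{E}$}
There is one step, of weight $b$, for each $a=|A|\in\{0,\dots,L_1-2\}$. Here $|B|=L_1-2-a$ and $d=\frac12(L_1-p)-1$. For $d\ge0$, the total number of foldings is
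\[
	\sum_{a=0}^{L_1-2}\bigl(1+\min(a,L_1-2-a,d)\bigr)
	=\sum_{h=0}^{d}\#\{a: h\le a\le L_1-2-h\}
	=(d+1)(L_1-1-d)=\frac{L_1^2-p^2}{4}.
\]
The contribution is $\frac b4[L_1^2-p^2]_+\,W_{g-\frac12,n}(p,L_I)$.

\smallskip\noindent\fbox{Type $\mc{D}$}
We need $|A|=p+2i$ and $|B|=q+2j$ with $i,j\ge0$ and $|A|+|B|=L_1-2$. There are $\frac12[L_1-p-q]_+$ solutions, each with a unique folding. If $G-e_r$ is connected, the involution of Lemma~\ref{lem:reflect} preserves the condition on leaves, so the weight may be replaced by $\kappa$. Otherwise the weight is $1$. The contribution is
\[
	\frac{[L_1-p-q]_+}{2}\Biggl(\kappa\,W_{g-1,n+1}(p,q,L_I)
	+\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=I}}
	W_{g_1,1+|I_1|}(p,L_{I_1})\,W_{g_2,1+|I_2|}(q,L_{I_2})\Biggr).
\]

Add the contributions, divide by $2\prod_{i\in I}2L_i$, and apply \eqref{eq:W}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The perimeters add up to twice the total edge length, so the count vanishes when $\sum_iL_i$ is odd. Let $\sum_iL_i$ be even and $2g-2+n>1$. In \eqref{eq:rec}, unstable types then occur only in the products. Those with a factor $N_{0,1}$ vanish. In the others at most one factor is unstable, and it may be either of the two.

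By \eqref{eq:unstable}, the products with a factor $N_{0,2}$ add $[L_1-L_m-p]_+$ to the coefficient of $p\,N_{g,n-1}(p,L_{I\setminus\{m\}})$. This coefficient becomes
\[
	\mu(L_1,L_m,p)+[L_1-L_m-p]_+=L_1\,\mc{R}(L_1,L_m,p).
\]
Indeed, both sides equal $L_1$ for $p<L_m-L_1$, equal $L_1-p$ for $p<L_1-L_m$, and equal $\frac12[L_1+L_m-p]_+$ otherwise.

The products with a factor $N_{\frac12,1}$ add to the coefficient of $b\,p\,N_{g-\frac12,n}(p,L_I)$. Only the values $p=L_1-2k$ with $k\in\Z_{>0}$ contribute, and for these the coefficient becomes
\[
	\frac{L_1^2-p^2}{4}+\sum_{\substack{q>0\\ q\text{ even}}}[2k-q]_+
	=k(L_1-k)+k(k-1)=L_1(L_1-1)\,\mc{E}(L_1,p).
\]
Dividing by $L_1$ gives \eqref{eq:main}. The values \eqref{eq:base} are the cases $2g-2+n=1$ of \eqref{eq:rec}, evaluated in Appendix~\ref{app:base}. Finally, the right-hand side of \eqref{eq:main} is a finite sum involving only stable types with smaller $2g-2+n$, so these formulas determine every $N_{g,n}$.\qed

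\appendix

\section{Base topologies}
\label{app:base}

We substitute \eqref{eq:unstable} into \eqref{eq:rec}. By symmetry, we may assume that $L_1$ is the smallest perimeter. For $n\ge2$, only the first sum in \eqref{eq:rec} then survives.

\subsection*{Type $(0,3)$}
We get $L_1N_{0,3}=\frac12\bigl(\mu(L_1,L_2,L_3)+\mu(L_1,L_3,L_2)\bigr)$. The two values of $\mu$ are the numbers $\frac12\bigl(L_1\pm(L_2-L_3)\bigr)$, truncated to the interval $[0,L_1]$. They add up to $L_1$, so $N_{0,3}=\frac12$.

\subsection*{Type $(\frac12,2)$}
With $M=\frac12(L_1+L_2)\ge L_1$ and $p=2(M-k)$, we get
\[
	L_1N_{\frac12,2}=\frac b2\sum_{k=1}^{M-1}\min(L_1,k)
	=\frac b2\left(\binom{L_1}{2}+L_1(M-L_1)\right)
	=\frac b4\,L_1(L_2-1).
\]

\subsection*{Type $(1,1)$}
With $L_1=2l$, we get
\[
\begin{split}
	2l\,N_{1,1}
	&=\frac{b^2}{2}\sum_{j=1}^{l-1}(l^2-j^2)+\kappa\sum_{p=1}^{l-1}p(l-p)+\frac{b^2}{2}\sum_{i,j>0}[l-i-j]_+\\
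	&=\frac{b^2}{12}\,l(l-1)(4l+1)+\frac{1+b}{12}\,l(l^2-1)+\frac{b^2}{12}\,l(l-1)(l-2).
\end{split}
\]
Hence $N_{1,1}=\frac1{24}\bigl((1+b)(l^2-1)+b^2(l-1)(5l-1)\bigr)$, which is the last formula in \eqref{eq:base}.

\begin{thebibliography}{ABCGLW}

\bibitem[ABCGLW]{ABCGLW}
J.~E. Andersen, G.~Borot, S.~Charbonnier, A.~Giacchetto, D.~Lewa\'nski and C.~Wheeler,
\emph{On the Kontsevich geometry of the combinatorial Teichm\"uller space}, arXiv:2010.11806.

\bibitem[BCD23]{BCD23}
V.~Bonzom, G.~Chapuy and M.~Do\l\k{e}ga,
\emph{$b$-monotone Hurwitz numbers: Virasoro constraints, BKP hierarchy, and $O(N)$-BGW integral},
Int. Math. Res. Not. (2023), arXiv:2109.01499.

\bibitem[BN]{BN}
V.~Bonzom and V.~Nador,
\emph{Constraints for $b$-deformed constellations}, arXiv:2312.10752.

\bibitem[BGM]{BGM}
G.~Borot, A.~Giacchetto and L.~Merkens,
\emph{A bijective topological recursion for maps}, arXiv:2608.00117.

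\bibitem[CD22]{CD22}
G.~Chapuy and M.~Do\l\k{e}ga,
\emph{Non-orientable branched coverings, $b$-Hurwitz numbers, and positivity for multiparametric Jack expansions},
Adv. Math. 409 (2022).

\bibitem[CGGO]{CGGO}
N.~K. Chidambaram, E.~Garcia-Failde, A.~Giacchetto and K.~Osuga,
\emph{Refined lattice point counting on the moduli space of Klein surfaces}, arXiv:2605.09526.

\bibitem[DN]{DN}
N.~Do and P.~Norbury,
\emph{Pruned Hurwitz numbers}, arXiv:1312.7516.

\bibitem[DF\'S13]{DFS13}
M.~Do\l\k{e}ga, V.~F\'eray and P.~\'Sniady,
\emph{Jack polynomials and orientability generating series of maps}, arXiv:1301.6531.

\bibitem[KO23]{KO23}
O.~Kidwai and K.~Osuga,
\emph{Quantum curves from refined topological recursion: the genus 0 case},
Adv. Math. 432 (2023).

\bibitem[LaC09]{LaC09}
M.~A. La~Croix,
\emph{The combinatorics of the Jack parameter and the genus series for topological maps},
PhD thesis, University of Waterloo, 2009.

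\bibitem[Nor10]{Nor10}
P.~Norbury,
\emph{Counting lattice points in the moduli space of curves},
Math. Res. Lett. 17 (2010), arXiv:0801.4590.

\bibitem[Tut63]{Tut63}
W.~T. Tutte,
\emph{A census of planar maps},
Canad. J. Math. 15 (1963), 249--271.

\end{thebibliography}

\end{document}
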